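\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\prk}{\operatorname{prk}}
\newcommand{\bprk}{\underline{\operatorname{prk}}}
\newcommand{\oprk}{\operatorname{oprk}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tp}{\operatorname{type}}
\newcommand{\OO}{{\cal O}}
\newcommand{\FF}{{\cal F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{Absorption of direct summands and the odd partition rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
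\maketitle

\begin{abstract}
We disprove the conjecture of Amanov and Yeliussizov that the odd partition rank of tensors
is additive under direct sums. Over any field, for every tensor $S$ of even order $d\ge 22$
we construct a tensor $T$ such that $T\oplus S$ and $T$ have the same odd partition rank.
The same absorption occurs for the partition rank and the border partition rank in all
orders $d\ge 16$. We also show that the border partition rank is additive in order $d$
if and only if $d\le 3$, whereas in order four the partition rank is additive whenever
one of the summands is diagonal.
\end{abstract}

\tableofcontents

\section*{Introduction}

A tensor of order $d$ over a field $k$ is a multilinear form in $d$ vector arguments.
Its {\it partition rank} $\prk(T)$, introduced by Naslund \cite{Nas}, is the least $r$ for which
$$T=a_1b_1+\ldots+a_rb_r,$$
where $a_i$ and $b_i$ are multilinear forms in complementary nonempty sets of arguments.
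Requiring every $a_i$ to be linear gives the {\it slice rank} (see \cite{ST}).
For even $d$, requiring every $a_i$ and $b_i$ to have odd order gives the
{\it odd partition rank} $\oprk(T)$ of Amanov and Yeliussizov \cite{AY}.
The {\it border partition rank} $\bprk(T)$ is the least $r$ such that $T$ lies in the Zariski
closure of the set of tensors of partition rank at most $r$ over $\ov{k}$. Thus,
$\bprk\le\prk\le\oprk$.

The direct sum $T\oplus S$ is the sum of $T$ and $S$ written in disjoint sets of variables.
For any notion of rank one can ask whether it is additive under this operation.
For the border tensor rank and the tensor rank the answer is negative, by the results of
Sch\"onhage \cite{Sch} and Shitov \cite{Shi}. In contrast, Gowers \cite{Gow} proved that the
slice rank is additive. He asked the same question about the partition rank, expecting
a negative answer. Amanov and Yeliussizov conjectured in \cite[Sec.\ 7]{AY} that the odd partition
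rank is additive, as the slice rank is, and they proved this for summands satisfying a
nondegeneracy condition (see \cite[Prop.\ 7.1]{AY}).

Two more facts point towards additivity. First, the diagonal tensor
$$\lan n\ran=\sum_{j=1}^n e_{1,j}e_{2,j}\cdots e_{d,j}$$
has partition rank $n$ (see \cite{Nas}). Second, the geometric rank of \cite{KMZ} is additive, and over an
algebraically closed field it differs from the partition rank by a factor bounded in terms of $d$
(see \cite{KLP}). So over such a field the partition rank of a direct sum of any number of
tensors is comparable with the sum of their partition ranks.

In this paper we show that the conjecture of \cite{AY} is false, even when one of the summands
is $\lan 1\ran$. For every even $d\ge 22$ and every $n\ge1$ we construct, over any field, a tensor $T$
of order $d$ with
$$\bprk(T)=\oprk(T\oplus\lan n\ran)=15n.$$
Since every tensor is a restriction of a diagonal one, it follows that {\it every} tensor $S$ is
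absorbed by a suitable $T$: passing from $T$ to $T\oplus S$ changes none of the three ranks
(see Theorem \ref{main-thm}). For $\prk$ and $\bprk$ this holds in all orders $d\ge16$, so in these orders
Gowers's expectation holds in a strong form. We also deduce that each of the three ranks can
fail to double when a tensor is added to itself.

In small orders the border partition rank and the partition rank have to be treated separately.
We prove that $\bprk$ is additive exactly in orders $d\le3$ (see Theorem \ref{border-thm}).
On the other hand, in order four one always has $\prk(T\oplus\lan n\ran)=\prk(T)+n$, so absorption
is impossible there (see Theorem \ref{four-thm}).

Our construction is based on the ideal generated by the three multilinear forms
$$\det(p,q,u),\qquad p\cdot v,\qquad q\cdot v$$
in four vectors of length three. By Cramer's rule, it contains a product of two forms that
depend on disjoint sets of vectors. We use such zero divisors to dispose of the mixed terms that
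appear when one product serves both summands of a direct sum. It is essential that neither zero divisor
can be put into the ideal without an additional generator. The idea of letting unavoidable
terms of a decomposition absorb mixed terms also underlies Shitov's example \cite{Shi}.
To make the lower bound manageable we first allow variables that occupy several arguments at once,
and then replace them with tensors of large rank. That forms of large rank behave like independent
variables is a principle due to Ananyan and Hochster \cite{AH} (see also \cite{ESS}). It was used in
\cite{BBOV} and \cite{BD} to show that the loci of bounded strength and bounded partition rank
need not be closed. We prove the version that we need directly.

The paper is organized as follows. In Section \ref{formal-sec} we define ranks in multigraded
polynomial rings and compare them with ranks of tensors. Section \ref{constr-sec} contains the
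construction, with the upper and lower bounds. In Section \ref{main-sec} we deduce the
absorption theorem and its corollaries. Section \ref{small-sec} deals with small orders.

\bigskip

\noindent
{\it Notation and conventions}.
The ground field $k$ is arbitrary, and $d\ge2$. We set $\OO=\ov{k}[[\eps]]$ and $K=\ov{k}((\eps))$.
Reduction always means reduction modulo $\eps$. Dimensions of zero loci are taken over an
algebraically closed field. The arguments of a tensor are called {\it slots}.

\section{Ranks in multigraded polynomial rings}\label{formal-sec}

\subsection{Forms and their types}

Let $\Om$ be a finite set of slots. We consider polynomial rings $A$ over $k$ in finitely many
variables, in which every variable is assigned a nonempty subset of $\Om$, called its {\it type}.
A product of variables with pairwise disjoint types is a {\it multilinear monomial}, and its
type is the union of these types. For $I\subset\Om$ we denote by $A_I$ the span of the multilinear
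monomials of type $I$, and we call its elements {\it forms of type} $I$.

The spaces $A_I$ are components of a $\mathbb{Z}_{\ge0}^\Om$-grading on $A$. Hence, if a form $f$ of type $I$
lies in the ideal generated by forms $a_i$ of types $I_i$, then
\begin{equation}\label{member-eq}
f=\sum_{i:\ I_i\subset I}a_ic_i\quad\text{ with } c_i\in A_{I\setminus I_i}.
\end{equation}

\begin{defi}
For $T\in A_\Om$ we denote by $\prk(T)$ the least $r$ such that $T=\sum_{i=1}^r a_ib_i$, where
$a_i\in A_{I_i}$, $b_i\in A_{\Om\setminus I_i}$ and $\emptyset\ne I_i\ne\Om$.
We denote by $\bprk(T)$ the least $r$ such that $T$ is the reduction of an element
$\wt{T}\in A_\Om\otimes_k\OO$ with $\prk(\wt{T})\le r$ over $K$.
\end{defi}

In our rings no variable has type $\Om$, so these numbers are finite.
If all variables have one-element types, then $A_\Om$ is a space of tensors of order $|\Om|$,
and we recover the ranks defined in the Introduction. For $\bprk$ this is the usual description of the
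closure of the image of a morphism by means of curves in the source.

We will use two operations. A {\it substitution} replaces each variable with a form of the same
type. It takes a decomposition to a decomposition with the same sets $I_i$, so it does not increase any
of our ranks. An {\it inflation} replaces each slot $s$ with a set of $w(s)\ge1$ new slots, and
changes the types of the variables accordingly. It does not change $\prk$ and $\bprk$, since the
type of every nonzero form is still a union of these sets.

\subsection{Specialization}

For $s\in\Om$ let $X_s$ be the vector space whose coordinates are the variables of type $\{s\}$.
Let $X'$ be the space whose coordinates are the remaining variables. A {\it product subspace} is a
subspace $W=\prod_s W_s\times X'$ with $W_s\subset X_s$. For a finite collection $F$ of forms of nonempty types
we denote by $\dim_W F$ the dimension of the span of their restrictions to $W$, and by $\hgt_W F$
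the codimension in $W$ of their common zero locus. This locus contains the origin. So by Krull's
theorem, $\hgt_W F\le r$ whenever the restrictions lie in an ideal generated by the restrictions of $r$
forms of nonempty types.

A product subspace $\wt{W}$ over $K$ has a reduction, obtained by reducing its vectors with coordinates in
$\OO$. This is a product subspace over $\ov{k}$ of the same dimension.

\begin{lem}\label{semicont-lem}
Let $\wt{F}$ be a finite collection of forms of nonempty types with coefficients in $\OO$, and let $\wt{W}$ be a
product subspace over $K$. Then their reductions $F$ and $W$ satisfy
$$\dim_W F\le\dim_{\wt{W}}\wt{F},\qquad \hgt_W F\le\hgt_{\wt{W}}\wt{F}.$$
\end{lem}

\begin{proof}
The vectors of $\wt{W}_s$ with coordinates in $\OO$ form a direct summand of a free $\OO$-module.
Choosing bases of these summands, we can assume that $\wt{W}$ is the whole space.
The first inequality is then the semicontinuity of the rank of a matrix.
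For the second, note that the forms are homogeneous for positive weights of the variables. Hence, all
components of the two zero loci pass through the origin, and we can apply the semicontinuity of
the local dimension of fibers along the zero section.
\end{proof}

The next statement is known; the proof below is the geometric rank argument of \cite{KMZ}.

\begin{lem}\label{diag-lem}
In every order $d\ge2$ one has $\bprk\lan N\ran=N$.
\end{lem}

\begin{proof}
Let $\wt{T}=\sum_{i=1}^r a_ib_i$ reduce to $\lan N\ran$, where $b_i$ is the factor involving the last slot.
The derivatives of $\wt{T}$ with respect to the variables of this slot lie in $(a_1,\ldots,a_r)$,
so their zero locus has codimension at most $r$. Their reductions are $N$ monomials in disjoint sets of
variables, which define a locus of codimension $N$. By Lemma \ref{semicont-lem}, $N\le r$.
\end{proof}

\subsection{Passing to tensors}

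\begin{lem}\label{real-lem}
Let $A=A'[Y]$, where $Y$ is a variable of type $B$ with $|B|\ge2$, and let $T\in A_\Om$.
Introduce new variables $z_{s,j}$ of type $\{s\}$, for $s\in B$ and $1\le j\le N$, and let $T_N$ be
obtained from $T$ by the substitution
$$Y\mapsto\Delta_N=\sum_{j=1}^N\prod_{s\in B}z_{s,j}.$$
Then $\bprk(T_N)=\bprk(T)$ for all sufficiently large $N$.
\end{lem}

\begin{proof}
Set $r_0=\bprk(T)$, let $D$ be the number of multilinear monomials of $A'$ (including $1$), and
take $N>r_0D^2$. We have $r:=\bprk(T_N)\le r_0$. Choose $\wt{T}=\sum_{i=1}^r a_ib_i$ reducing to $T_N$,
where $a_i$ and $b_i$ have coefficients in $K$ and types $I_i$ and $\Om\setminus I_i$.
Call an index $i$ {\it split} if both these types meet $B$. Write
$$a_i=\sum_\mu\mu\, a_{i,\mu},\qquad b_i=\sum_\nu\nu\, b_{i,\nu},$$
where $\mu$ and $\nu$ are multilinear monomials of $A'$, and $a_{i,\mu}$ and $b_{i,\nu}$ are forms in the $z$'s.

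Let $U\subset K[z]_B$ be spanned by those products $a_{i,\mu}b_{i,\nu}$ with $i$ split that have type $B$.
The factors of such a product have the nonempty types $B\cap I_i$ and $B\setminus I_i$.
Therefore, every element of $U$ has partition rank at most $r_0D^2$.
By Lemma \ref{diag-lem}, $\Delta_N$ is not the reduction of an element of $U\cap\OO[z]_B$.
Since this submodule is a direct summand, there is an $\OO$-linear functional $\tau:\OO[z]_B\to\OO$ that
vanishes on it and satisfies $\tau(\Delta_N)=1$.

Define a $K$-linear, type-preserving map $\pi$ on forms as follows. For a multilinear monomial
$\mu\zeta$, where $\mu\in A'$ and $\zeta$ is a monomial in the $z$'s, set
$$\pi(\mu\zeta)=\begin{cases}\mu, & \zeta=1,\\ \tau(\zeta)\,\mu Y, & \tp(\zeta)=B,\\ 0, &\text{otherwise}.\end{cases}$$
We claim that $\pi(a_ib_i)=\pi(a_i)\pi(b_i)$ for all $i$. If $i$ is not split, this is clear, because one of the factors
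does not involve the $z$'s. If $i$ is split, then $\pi(a_i)$ and $\pi(b_i)$ are obtained by setting $z=0$.
The same is true for $\pi(a_ib_i)$, because $\tau$ vanishes on $U$.

Thus, $\pi(\wt{T})$ has partition rank at most $r$ over $K$. It has coefficients in $\OO$ and reduces to
$\pi(T_N)=T$. Hence, $r_0\le r$.
\end{proof}

Applying this lemma in turn to all the variables whose type has more than one element, we get
the following statement.

\begin{cor}\label{real-cor}
For every $T\in A_\Om$ there is a tensor of order $|\Om|$ over $k$ that is obtained from $T$ by a substitution
and has border partition rank $\bprk(T)$. The substitution sends distinct variables to forms in disjoint sets of variables.
\end{cor}

\section{An absorbing form}\label{constr-sec}

\subsection{Quadruples of vectors}\label{quad-sec}

A {\it quadruple} consists of four vectors $p,q,u,v$, each made of three variables.
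The variables of one vector have the same one-element type, and the four slots are distinct.
With a quadruple we associate the forms
$$\delta=\det(p,q,u),\quad \lambda=p\cdot v,\quad \lambda'=q\cdot v,\quad
\ell=u\cdot v,\quad m=\det(p,q,\xi),$$
where $\xi$ is the constant vector $(0,0,1)$. Taking the scalar product of Cramer's identity
$$\det(p,q,u)\,\xi=\det(\xi,q,u)\,p+\det(p,\xi,u)\,q+\det(p,q,\xi)\,u$$
with $v$, we obtain
\begin{equation}\label{cramer-eq}
m\ell\in(\delta,\lambda,\lambda').
\end{equation}
The following inequality will show that linear equations give no cheaper way to make these forms vanish.

\begin{lem}\label{quad-lem}
For every product subspace $W=W_p\times W_q\times W_u\times W_v\subset\ov{k}^{12}$ one has
$$\codim W+\dim_W\{\lambda,\lambda'\}+\dim_W\{\ell\}+\hgt_W\{\delta,m\}\ge5.$$
\end{lem}

\begin{proof}
Let $c=\codim W_v$, and let $c'$ be the sum of the codimensions of $W_p$, $W_q$ and $W_u$.
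Let $t$ be the number of forms among $\lambda,\lambda',\ell$ that vanish on $W$.
These forms have different types, so the left-hand side is equal to
$$c+c'+3-t+\hgt_W\{\delta,m\}.$$
Since $\delta$ is irreducible and does not divide $m$, the locus $\delta=m=0$ has codimension $2$ in $\ov{k}^9$.
Hence, $c'+\hgt_W\{\delta,m\}\ge2$, which proves the assertion for $t\le c$.

Assume that $t>c$, so that $t\ge1$ and $c\le2$. A subspace orthogonal to $W_v$ has codimension
at least $3-c$. Therefore, $c'\ge t(3-c)$, and
$$c+c'+3-t\ge 3+c+t(2-c)\ge5.\qedhere$$
\end{proof}

\subsection{The form $\Theta_n$ and the upper bound}\label{upper-sec}

Let $\Om=\{0,1,\ldots,15\}$. Take four quadruples, placed in the following slots:
$$\begin{array}{c|cccc}
\text{quadruple} & p&q&u&v\\ \hline
1&1&2&9&10\\
2&3&4&11&12\\
3&5&6&11&12\\
4&7&8&9&10
\end{array}$$
Different quadruples consist of different variables, even when they share a slot.
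We denote the forms associated with the $i$th quadruple by $\delta_i,\lambda_i,\lambda'_i,\ell_i,m_i$.
Take three more variables $R$, $R'$ and $Q$ with
$$\tp(R)=\{1,2,13\},\qquad \tp(R')=\{5,6,14\},\qquad \tp(Q)=\{9,10,14,15\},$$
and consider the fifteen forms
\begin{equation}\label{system-eq}
\begin{array}{c}
\delta_i,\ \lambda_i,\ \lambda'_i\quad(1\le i\le4),\\[3pt]
G=\ell_1\ell_2R,\qquad G'=\ell_3\ell_4R',\qquad H=m_1m_2m_3m_4Q.
\end{array}
\end{equation}
Let $\FF_n$ be the union of $n$ copies of this system in disjoint sets of variables.
For each $f\in\FF_n$ introduce a new variable $y_f$ of type $\Om\setminus\tp(f)$, and set
$$\Theta_n=\sum_{f\in\FF_n}f\,y_f.$$
This form is a sum of $15n$ products. We are going to show that the same number of products
suffices after adding a diagonal form.

\begin{prop}\label{upper-prop}
Let $e_{s,j}$, for $s\in\Om$ and $1\le j\le n$, be new variables of type $\{s\}$. Then
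$$\Theta_n+\sum_{j=1}^n\prod_{s\in\Om}e_{s,j}=\sum_{i=1}^{15n}a_ib_i,$$
where $a_i$ and $b_i$ are forms of complementary types. The type of each $a_i$ is the type of one of the forms
$\delta,\lambda,\lambda'$, or one of the sets
\begin{equation}\label{types-eq}
\{1,2,11,12,13\},\qquad\{5,6,9,10,14\},\qquad\{1,2,3,4,9,10,14,15\}.
\end{equation}
\end{prop}

\begin{proof}
It is enough to consider the case $n=1$; we write $e_s=e_{s,1}$. Let $J$ be the ideal generated by the twelve forms
$\delta_i,\lambda_i,\lambda'_i$ and by the three forms
\begin{align*}
h_1&=\ell_2R+m_1e_{11}e_{12}e_{13},\\
h_2&=\ell_4R'+m_3e_9e_{10}e_{14},\\
h_3&=m_1m_2Q+e_1e_2e_3e_4e_9e_{10}e_{14}e_{15},
\end{align*}
whose types are the sets \eqref{types-eq}. By \eqref{cramer-eq}, we have $m_i\ell_i\in J$ for all $i$.

Multiplying $h_1$ by $\ell_1$ and by $m_2$, we get
$$G\in J,\qquad m_1m_2e_{11}e_{12}e_{13}\in J.$$
Multiplying $h_2$ by $\ell_3$ and by $m_4$, we get
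$$G'\in J,\qquad m_3m_4e_9e_{10}e_{14}\in J.$$
It follows that the second summand of $m_3m_4h_3$ lies in $J$, so $H\in J$.
Similarly, the first summand of $e_{11}e_{12}e_{13}h_3$ lies in $J$, and hence so does the second.
The latter is a monomial dividing $e_1e_2\cdots e_{15}$.

Thus, $J$ contains all the forms \eqref{system-eq} as well as $e_1e_2\cdots e_{15}$. So it contains
$\Theta_1+e_0e_1\cdots e_{15}$, and the assertion follows from \eqref{member-eq}.
\end{proof}

\subsection{The lower bound}

\begin{prop}\label{lower-prop}
One has $\bprk(\Theta_n)=15n$.
\end{prop}

\begin{proof}
Suppose that $\wt{\Theta}=\sum_{i=1}^r a_ib_i$ reduces to $\Theta_n$. We have to show that $r\ge15n$.
We can assume that the type of $a_i$ does not contain the slot $0$. The variables $y_f$ are exactly those whose
type contains $0$. Hence, the forms $a_i$ do not involve them, and
$\wt{\Theta}=\sum_f\wt{f}y_f$, where $\wt{f}$ has the same type as $f$ and reduces to $f$.
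Comparing the coefficients of $y_f$, we get
\begin{equation}\label{ideal-eq}
\wt{f}\in(a_1,\ldots,a_r)\quad\text{ for all }f\in\FF_n.
\end{equation}
From now on we omit the variables $y_f$. We divide $\FF_n$ into three parts: $F_0$ consists of all the forms
$\lambda$ and $\lambda'$, $F_1$ of all the forms $G$ and $G'$, and $F_2$ of all the forms $\delta$ and $H$.
For a product subspace $W$ we set
$$\Phi(W)=\codim W+\dim_WF_0+\hgt_WF_1+\hgt_WF_2.$$

\medskip

\noindent
{\bf Step 1}. We show that $\Phi(W)\le r$ for some product subspace $W$ over $\ov{k}$.

Let $\wt{W}$ be the product subspace over $K$ defined by those $a_i$ whose type has one element.
Let us say that a set $I\subset\{1,\ldots,15\}$ with $|I|\ge2$ is
\begin{itemize}
\item of class $0$ if $I=\{s,t\}$ with $s\le8$ and $t\in\{10,12\}$;
\item of class $1$ if $I\subset\{9,10,11,12\}$, or if $I$ meets $\{13,14\}$ and $15\notin I$;
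\item of class $2$ if $15\in I$, or if $I\subset\{1,\ldots,9\}\cup\{11\}$ and $I$ meets $\{1,\ldots,8\}$.
\end{itemize}
These three classes are disjoint. So if $r_j$ denotes the number of $a_i$ whose type is of class $j$, then
\begin{equation}\label{count-eq}
\codim\wt{W}+r_0+r_1+r_2\le r.
\end{equation}
We write each inclusion \eqref{ideal-eq} in the form \eqref{member-eq} and consider the three parts of $\FF_n$ in turn.

For $f\in F_0$ the restriction of $\wt{f}$ to $\wt{W}$ is a linear combination of the restrictions of the
$a_i$ of class $0$. Hence, $\dim_{\wt{W}}\wt{F}_0\le r_0$.

Let $\sigma_1$ be the substitution that sends all the variables $p$, $q$ and $Q$ to zero.
If the type of $a_i$ has one element, then $\sigma_1(a_i)$ is $0$ or $a_i$, so it vanishes on $\wt{W}$.
If the type has at least two elements and $\sigma_1(a_i)\ne0$, then it is the type of a monomial in the variables
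$u$, $v$, $R$ and $R'$, so it is of class $1$. Hence, $\hgt_{\wt{W}}\sigma_1(\wt{F}_1)\le r_1$.

Let $\sigma_2$ be the substitution that sends all the variables $v$, $R$ and $R'$ to zero.
Again, $\sigma_2(a_i)$ vanishes on $\wt{W}$ if the type of $a_i$ has one element.
Suppose that $\sigma_2(a_i)\ne0$ and that the type $I$ of $a_i$ has at least two elements and is contained in the
type of some $f\in F_2$. Then $I$ is the type of a monomial in the variables $p$, $q$, $u$ and $Q$.
If this monomial involves $Q$, then $15\in I$. Otherwise, $I\subset\{1,\ldots,9\}\cup\{11\}$, and $I$ meets $\{1,\ldots,8\}$
because the type of $f$ contains only one of the slots $9$ and $11$. In both cases $I$ is of class $2$.
Hence, $\hgt_{\wt{W}}\sigma_2(\wt{F}_2)\le r_2$.

For $j=1,2$ the collection $\sigma_j(\wt{F}_j)$ reduces to $\sigma_j(F_j)=F_j$.
By Lemma \ref{semicont-lem} and \eqref{count-eq}, the reduction $W$ of $\wt{W}$ satisfies $\Phi(W)\le r$.

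\medskip

\noindent
{\bf Step 2}. We separate the quadruples by passing to an initial subspace, as in \cite{ST} and \cite{Gow}.

Number the quadruples by $g=1,\ldots,4n$, and let $t\in\mathbb{G}_m$ multiply the variables of the $g$th quadruple by
$t^g$, fixing the other variables. Every form in $\FF_n$ is an eigenvector for this action.
So the translate of $W$ by the point $\eps\in\mathbb{G}_m(K)$ has the same value of $\Phi$ as $W$.
By Lemma \ref{semicont-lem}, its reduction also satisfies $\Phi\le r$. This reduction is $\mathbb{G}_m$-invariant.
Thus, we can assume that
$$W=W^1\times\ldots\times W^{4n}\times X',$$
where $W^g$ is a product subspace for the $g$th quadruple and $X'$ has the coordinates $R,R',Q$ of all the copies.

\medskip

\noindent
{\bf Step 3}. We show that $\Phi(W)\ge15n$ for such $W$.

Each of the four terms of $\Phi$ is now a sum over the $n$ copies, so we can assume that $n=1$.
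We have
$$\codim W=\sum_{i=1}^4\codim W^i,\qquad \dim_WF_0=\sum_{i=1}^4\dim_{W^i}\{\lambda_i,\lambda'_i\}.$$
Set $\alpha_i=\dim_{W^i}\{\ell_i\}\in\{0,1\}$. The forms $G$ and $G'$ depend on different factors of $W$, so
$$\hgt_WF_1=\alpha_1\alpha_2+\alpha_3\alpha_4\ge\sum_{i=1}^4\alpha_i-2.$$
Set $\beta_i=\hgt_{W^i}\{\delta_i,m_i\}-\hgt_{W^i}\{\delta_i\}\in\{0,1\}$.
The zero locus of $F_2$ is the union of five sets, obtained by adding to the equations $\delta_1=\ldots=\delta_4=0$
one of the equations $Q=0$, $m_1=0,\ldots,m_4=0$. Each of these sets is a product over the factors of $W$. Hence,
$$\hgt_WF_2=\sum_{i=1}^4\hgt_{W^i}\{\delta_i\}+\min_i\beta_i\ge\sum_{i=1}^4\hgt_{W^i}\{\delta_i,m_i\}-3,$$
where we used the inequality $\min_i\beta_i\ge\sum_i\beta_i-3$.
Adding these estimates and applying Lemma \ref{quad-lem} to each $W^i$, we get
$\Phi(W)\ge4\cdot5-2-3=15$.
\end{proof}

\section{Absorption of direct summands}\label{main-sec}

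\subsection{The absorption theorem}

\begin{thm}\label{main-thm}
Let $\rho$ be $\prk$ or $\bprk$ and $d\ge16$, or let $\rho=\oprk$ and $d\ge22$ be even.
Then for every $n\ge1$ there is a tensor $T$ of order $d$ over $k$ such that
$$\rho(T\oplus S)=\rho(T)=\bprk(T)=15n$$
for every tensor $S$ of order $d$ that is a sum of at most $n$ products of linear forms.
\end{thm}

\begin{proof}
We inflate $\Om=\{0,\ldots,15\}$ to a set of $d$ slots. In the first case we take $w(s)=1$ for $s\ne0$ and
$w(0)=d-15$. In the second case we take
$$w(s)=2\ \text{ for } s\in\{10,12,13,14,15\},\qquad w(0)=d-20,$$
and $w(s)=1$ for the remaining ten slots. With the second choice the forms $\delta$, $\lambda$ and $\lambda'$ occupy three slots
each, and the sets \eqref{types-eq} become sets of $7$, $7$ and $11$ slots. Since $d$ is even, all the factors
in Proposition \ref{upper-prop} then have odd order.

Let $T$ be the tensor given by Corollary \ref{real-cor} for the inflation of $\Theta_n$.
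By Proposition \ref{lower-prop}, $\bprk(T)=15n$. Apply the same substitution to the identity of
Proposition \ref{upper-prop}, and replace each $e_{s,j}$ with a product of $w(s)$ new variables.
This gives $\rho(T\oplus\lan n\ran)\le15n$. Now $T\oplus S$ is obtained from $T\oplus\lan n\ran$ by a
substitution, and so is $T$ from $T\oplus S$. Therefore,
$$15n=\bprk(T)\le\rho(T)\le\rho(T\oplus S)\le\rho(T\oplus\lan n\ran)\le15n.\qedhere$$
\end{proof}

\subsection{Consequences for additivity}

Taking $S=\lan n\ran$ and using Lemma \ref{diag-lem}, we obtain a counterexample to the conjecture of \cite[Sec.\ 7]{AY}.

\begin{cor}
Over every field, and in every even order $d\ge22$, the odd partition rank is not additive.
For every $n\ge1$ there are tensors $T$ and $S$ with
$$\oprk(T)=15n,\qquad\oprk(S)=n,\qquad\oprk(T\oplus S)=15n.$$
\end{cor}

Additivity also fails for two equal summands.

\begin{cor}
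Let $\rho$ and $d$ be as in Theorem \ref{main-thm}. Then there is a tensor $U$ of order $d$ with
$\rho(U\oplus U)<2\rho(U)$.
\end{cor}

\begin{proof}
Let $x$ and $y$ be new variables of types $\{1\}$ and $\Om\setminus\{1\}$. We claim that $\bprk(\Theta_1+xy)\ge16$.
Suppose that $\sum_{i=1}^r a_ib_i$ reduces to $\Theta_1+xy$, where the type of $a_i$ does not contain $0$.
The coefficient $\wt{x}$ of $y$ is a form of type $\{1\}$ that reduces to $x$. It is a linear combination of the
$a_i$ of type $\{1\}$. Solving the equation $\wt{x}=0$ for $x$, we get a linear form with coefficients in $\eps\OO$.
Substitute this form for $x$ and set $y=0$. The $a_i$ of type $\{1\}$ become linearly dependent, so we obtain a
sum of at most $r-1$ products that reduces to $\Theta_1$. The claim follows from Proposition \ref{lower-prop}.

Now inflate as in Theorem \ref{main-thm} and apply Corollary \ref{real-cor} to $\Theta_1+xy$.
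We get a tensor $U_0=T\oplus S$ with $\rho(U_0)\ge16$, where $T$ is obtained from $\Theta_1$ by a substitution
and $S$ is divisible by the linear form $x$. In particular, $\rho(S)=1$.
Let $n$ be a power of $2$ such that $S$ is a sum of at most $n$ products of linear forms.
The tensor $T^{\oplus n}$ is obtained from $\Theta_n$ by a substitution, so
$\rho(T^{\oplus n}\oplus S)\le15n$ by Proposition \ref{upper-prop}. Hence,
$$\rho(U_0^{\oplus n})\le15n+(n-1)<n\,\rho(U_0).$$
It follows that one of the tensors $U=U_0^{\oplus 2^i}$ has the required property.
\end{proof}

We do not expect the bounds on $d$ in Theorem \ref{main-thm} to be optimal. For $d=2$ and $d=4$ the odd partition rank
is the slice rank, so it is additive. Our construction says nothing about the even orders from $6$ to $20$.

\section{Tensors of small order}\label{small-sec}

\subsection{The border partition rank}

\begin{thm}\label{border-thm}
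The border partition rank is additive for tensors of order $d$ if and only if $d\le3$.
For every $d\ge4$ there are tensors $T$ and $S$ of order $d$ over $k$ with
$$\bprk(T)=\bprk(S)=3,\qquad\bprk(T\oplus S)\le5.$$
\end{thm}

\begin{proof}
For $d\le3$ every product has a linear factor. So a tensor has partition rank at most $r$ if and only if it vanishes on a
product subspace of codimension at most $r$. By Lemma \ref{semicont-lem}, this property is preserved by reduction.
Thus, $\bprk$ coincides with the slice rank over $\ov{k}$, which is additive by the theorem of Gowers \cite{Gow}.

Let us also note that the trilinear form $\det(x,y,z)$ in three vectors of length three has $\bprk=3$.
Indeed, if the codimensions of three subspaces of $\ov{k}^3$ add up to at most $2$, then one of them is the whole space, and
we can choose linearly independent vectors in the other two.

Now let $\Om=\{1,2,3,4\}$. Consider vectors $x,y,z,t,a,b$, each made of three variables, of types
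$\{1\}$, $\{2\}$, $\{3\}$, $\{4\}$, $\{1,2\}$ and $\{3,4\}$, respectively. Set
$$T_0=(x\times y)\cdot b,\qquad S_0=a\cdot(z\times t).$$
Both forms are inflations of the determinant, so both have border partition rank $3$.
By the identity $(x\times y)\cdot(z\times t)=(x\cdot z)(y\cdot t)-(x\cdot t)(y\cdot z)$, we have
\begin{align*}
T_0+S_0+\eps\,a\cdot b={}&(x\times y+\eps a)\cdot(b+\eps^{-1}z\times t)\\
&-\eps^{-1}(x\cdot z)(y\cdot t)+\eps^{-1}(x\cdot t)(y\cdot z).
\end{align*}
The right-hand side is a sum of $3+2$ products, so $\bprk(T_0+S_0)\le5$.
It remains to inflate the last slot to $d-3$ slots and to apply Corollary \ref{real-cor} to $T_0$ and to $S_0$,
which have no variables in common.
\end{proof}

\subsection{Diagonal summands in order four}

\begin{thm}\label{four-thm}
For every tensor $T$ of order four and every $n\ge1$ one has
$$\prk(T\oplus\lan n\ran)=\prk(T)+n.$$
In particular, $\prk(T\oplus S)>\prk(T)$ for every nonzero tensor $S$ of order four.
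\end{thm}

\begin{proof}
The second assertion follows from the first, since $\lan1\ran$ is obtained from any nonzero tensor by a substitution.
By induction on $n$, it is enough to show that a decomposition of $U=T+e_1e_2e_3e_4$ into $r$ products yields a decomposition of
$T$ into $r-1$ products.

Suppose first that one of the products has a linear factor involving some $e_s$.
Replace $e_s$ with a linear form in the variables of $T$ so that this factor vanishes, and set the other $e$'s equal to zero.
This gives the required decomposition.
If no linear factor involves an $e_s$, we restrict to the common zero locus of the linear factors.
If $r'$ products have a linear factor, this removes $r'$ products from the decomposition of $U$ and lowers $\prk(T)$ by at most $r'$.
So we can assume that all the factors are bilinear:
$$U=\sum_{s=1}^3\sum_{j=1}^{r_s}a_{s,j}b_{s,j},\qquad r=r_1+r_2+r_3,$$
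where $a_{s,j}$ has type $\{s,4\}$ and $b_{s,j}$ has type $\{1,2,3\}\setminus\{s\}$.

Let $\alpha_{s,j}$ be the coefficient of $e_4$ in $a_{s,j}$. It is a linear form in the slot $s$.
After an invertible linear change of the $a_{s,j}$ for each $s$, and the dual change of the $b_{s,j}$, we can assume that
$\alpha_{s,1},\ldots,\alpha_{s,t_s}$ are linearly independent and that $\alpha_{s,j}=0$ for $j>t_s$.
Comparing the coefficients of $e_4$, we get
\begin{equation}\label{slice-eq}
e_1e_2e_3=\sum_{s=1}^3\sum_{j=1}^{t_s}\alpha_{s,j}b_{s,j}.
\end{equation}
Fix $s$ and $j\le t_s$, and write $\{1,2,3\}=\{s,s',s''\}$. Evaluate the slot $s$ of \eqref{slice-eq} at a vector
on which $\alpha_{s,j}$ equals $1$ and the other $\alpha_{s,i}$ vanish. This shows that
\begin{equation}\label{partner-eq}
b_{s,j}\in(e_{s'}e_{s''})+\mathfrak{a},
\end{equation}
where $\mathfrak{a}$ is the ideal generated by all the forms $\alpha$.

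By \eqref{slice-eq}, some $\alpha_{s,j}$ involves $e_s$. We can assume that $\alpha_{1,1}$ involves $e_1$.
Let $\sigma$ be the substitution that sends $e_2$, $e_3$ and $e_4$ to zero, and sends $e_1$ to the linear form in the variables of $T$
for which $\sigma(\alpha_{1,1})=0$. Then $\sigma(U)=T$, and the ideal $\sigma(\mathfrak{a})$ is generated by at most
$t_1+t_2+t_3-1$ linear forms. Since $\sigma(e_{s'}e_{s''})=0$ for every $s$, \eqref{partner-eq} gives
$\sigma(b_{s,j})\in\sigma(\mathfrak{a})$ for $j\le t_s$.
By \eqref{member-eq}, the sum of the products $\sigma(a_{s,j}b_{s,j})$ with $j\le t_s$ has partition rank at most $t_1+t_2+t_3-1$.
Adding the remaining products, we get $\prk(T)\le r-1$.
\end{proof}

We do not know whether the partition rank is additive for all pairs of tensors of order four.

\end{document}
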